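# Exponent and Amplitude of the Bouncing Singularity for General Kasner Interiors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The retarded thermal correlator of a holographic CFT, continued in time at $\vec x=0$, diverges as $(t_c-t)^{-2\Delta+b_t}$ at the bouncing time. Oh expressed $b_t$ through the Kasner exponents of an isotropic black brane under four assumptions, and conjectured an anisotropic formula. We derive the anisotropic formula, with its amplitude, from two conditions on the metric and its null rays. The conditions hold for the Schwarzschild black brane and for explicit branes with arbitrary Kasner exponents below one. The amplitude contains an integral $\mathcal J$ of a Stokes multiplier. We show that $\mathcal J\neq0$ for almost all Kasner exponents, and that $\mathcal J>0$ for every isotropic interior obeying the Kasner relations of gravity coupled to scalars. This establishes $b_t=d/2$ for the Schwarzschild black brane in every $d\ge3$ without any of the four assumptions. We also show that $\mathcal J$ can vanish: for every $d\ge4$ there is an isotropic black brane on which the formula for $b_t$ fails.

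## 1 Introduction

A radial null ray that bounces off the singularity of an AdS$_{d+1}$ black brane returns to the boundary at a complex time $t_c$ [1, 2]. This time is visible in the thermal two-point function of a scalar operator of dimension $\Delta$. At leading order in $1/N$, the analytically continued retarded correlator behaves as
$$G_{\rm ret}(t)\equiv G_{\rm ret}(t,\vec x=0)\propto(t_c-t)^{-(2\Delta-b_t)} .\tag{1.1}$$
For the Schwarzschild black brane, $b_t=d/2$ was found from numerical OPE data [3] and from the bulk phase shift [4]. Čeplak and Valach [5] related $b_t$ numerically to the Kasner exponent $p_t$ of the time direction. Oh [6] then proposed
$$b_t=\sum_{j=1}^{d-1}\max\left(\frac{p_j-p_t}{1-p_t},\frac12\right),\tag{1.2}$$
deriving it when the spatial exponents $p_j$ are equal and conjecturing it otherwise.

The derivation in [6] has four unproved inputs. It uses the Borel-sum proposal of [7], it prescribes the sector in which a bulk solution decays, it takes a momentum integral $\mathcal J$ to be non-zero, and it assumes that $G_{\rm ret}$ and the stress-tensor sector $G_T$ are equally singular.

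More is known in momentum space. The combinations of momentum and frequency that probe a Kasner region were identified by Hartnoll and Zhiboedov [8]. Jia and Rangamani [9] studied this scaling regime for isotropic black holes and expressed the spectral function through a Stokes multiplier of the near-singularity equation. Grassi and Jia [10] located the Borel singularities of the OPE at fixed $k/\omega$. To reach $\vec x=0$, one must also control the integral over all momenta and decide whether its oscillating integrand cancels. To our knowledge, neither has been done.

In this paper we do both. We take $d\ge3$, $\Delta>d/2$, $2\Delta\notin\mathbb Z$ and $p_t,p_j<1$, and define
$$\alpha_j=\frac{2(1-p_j)}{1-p_t},\qquad \nu=\frac{|1-p_t-\sum_jp_j|}{2(1-p_t)},\qquad S=\{j:\alpha_j<1\},\qquad \chi=\frac12\sum_{j\in S}(1-\alpha_j).$$
Under the geometric conditions (A1) and (A2) of Section 2, we show that
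$$G_{\rm ret}(t)=\frac{2\sqrt\pi\,\Gamma(2\Delta-b_t)}{\Gamma(\Delta)\,\Gamma(\Delta+1-\frac d2)}\;\frac{\mathcal J+o(1)}{t_c^{2\Delta}\prod_j\sqrt{\kappa_j}}\;\frac{\varepsilon^{\,b_t-2\Delta}}{|\log\varepsilon|^{n_1/2}},\qquad \varepsilon\equiv2\Big(1-\frac t{t_c}\Big)\to0^+,\tag{1.3}$$
with $b_t$ given by (1.2). Here $n_1$ is the number of directions with $\alpha_j=1$, and the $\kappa_j$ are the metric constants (2.3). The number $\mathcal J$, defined in (4.2), depends only on the Kasner exponents.

If $S$ is empty, $\mathcal J=2\cos\pi\nu$. Otherwise $\mathcal J$ is real-analytic in $\nu$ and the $\alpha_j\in(0,1)$, and we prove
$$\begin{aligned}\mathcal J>0\quad&\text{if}\quad \chi\le\tfrac12\ \text{ and }\ \alpha_j\ge\tfrac12+2\nu\ \text{ for all }j\in S,\\ \mathcal J<0\quad&\text{if}\quad \chi=\tfrac12,\ \ \nu=\tfrac14\ \text{ and }\ \alpha_j>\tfrac12\ \text{ for all }j\in S.\end{aligned}\tag{1.4}$$
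The first line covers the isotropic interiors of gravity coupled to scalars. Together with analyticity, it also shows that (1.2) is the true exponent for almost all $(p_t,p_j)$. The change of sign shows that exceptions exist.

Sections 2 and 3 give an exact integral representation of the continued correlator. Section 4 derives (1.3), and Section 5 derives (1.4). Section 6 verifies the conditions in examples and constructs the exceptions. Section 7 lists what remains open.

## 2 From the OPE to a momentum integral

We write the black brane as
$$ds^2=A(z)^2(-dt^2+dz^2)+\sum_jB_j(z)^2dx_j^2,\qquad f_j\equiv A^2/B_j^2,\tag{2.1}$$
with the boundary at $z=0$ and the singularity at $z_c=t_c/2$. The first condition is that the singularity is reached along a straight line.

**(A1)** The functions $zA$ and $zB_j$ are holomorphic and non-zero near the segment $[0,z_c)$, and equal $1+O(z^2)$ at the boundary. Near $z_c$, in a sector $|\arg(1-z/z_c)|<\vartheta_0$ with $\vartheta_0>\pi/2$,
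$$A\propto(1-z/z_c)^{p_t/(1-p_t)},\qquad B_j\propto(1-z/z_c)^{p_j/(1-p_t)},\tag{2.2}$$
up to holomorphic factors $1+O(|z-z_c|^a)$ with $a>0$.

Equation (2.2) is the Kasner form. We define $\kappa_j$ by
$$f_j\simeq\kappa_j(1-z/z_c)^{\alpha_j-2}\quad(\alpha_j\le1),\qquad \kappa_j=\frac1{z_c}\int_0^{z_c}f_j\,dz\quad(\alpha_j>1).\tag{2.3}$$

Let $\rho=\prod_jB_j$ and $\sigma=\Delta-d/2$. For a mode $\rho^{-1/2}\psi(z)e^{\Omega t+i\vec k\cdot\vec x}$ with $\vec k=\Omega\vec\xi$, the Klein–Gordon equation is
$$\psi''=(\Omega^2P+V)\psi,\qquad P=1+\sum_j\xi_j^2f_j,\qquad V=\frac{(\sqrt\rho)''}{\sqrt\rho}+m^2A^2 .\tag{2.4}$$
The potential behaves as $(\sigma^2-\frac14)/z^2$ at the boundary and as $(\nu^2-\frac14)/(z-z_c)^2$ at the singularity. The phase along the null ray with direction $\vec\xi$ is $\zeta=\int_0^z\sqrt P\,dz$.

We call this ray *regular* if $z(\zeta)$ meets only regular bulk points with $P\ne0$ for $\zeta\in(0,z_c]$. The second condition separates the radial bounce from other complex geodesics.

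**(A2)** All $\kappa_j$ are non-zero. A compact part of the real $\vec\xi$ plane can be deformed, keeping $1+\vec\xi^{\,2}\notin(-\infty,0]$, to give a contour $\mathcal C$ with two properties. Near the origin, $\xi_j=y_j/\sqrt{\kappa_j}$ with $y_j$ real. Every non-zero $\vec\xi\in\mathcal C$ gives a regular ray.

The orientation of $\mathcal C$ fixes the sign of $\prod_j\sqrt{\kappa_j}$.

We normalize the stress-tensor sector as $G_T(\tau)=\tau^{-2\Delta}\sum_n\Lambda_n\tau^n$ with $\Lambda_0=1$. As in [6, 7], $G_{\rm ret}$ is continued from its short-time series,
$$G_{\rm ret}(t)=t^{-2\Delta}\mathcal G(t),\qquad \mathcal G(t)=2\sum_n\sin\!\big[\pi(\Delta-\tfrac n2)\big]\Lambda_nt^n .$$
Separating even and odd $n$ inverts this relation:
$$\tau^{2\Delta}G_T(\tau)\big|_{\tau=it}=\frac{e^{-i\pi\Delta}\mathcal G(t)+e^{i\pi\Delta}\mathcal G(-t)}{2\sin2\pi\Delta}.\tag{2.5}$$

In the same normalization, a solution $\psi=\mathcal A\,z^{1/2-\sigma}(1+\cdots)+\mathcal B\,z^{1/2+\sigma}(1+\cdots)$ has the response
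$$G(\Omega,\vec\xi)=\frac{\pi^{d/2}\Gamma(\sigma)}{\Gamma(\Delta)}\frac{\mathcal B}{\mathcal A}.$$
For a solution that decays into the bulk, the near-boundary expansion gives the momentum-space OPE $G\sim\sum_ng_n(\vec\xi)\,\Omega^{2\sigma-n}$. Each $g_n$ is $(1+\vec\xi^{\,2})^{\sigma-n/2}$ times a polynomial in the $\xi_j^2/(1+\vec\xi^{\,2})$. Transforming each term to position space gives
$$G_{\rm ret}(t)=\int_{\mathcal C}\frac{d^{d-1}\xi}{(2\pi)^{d-1}}\,F(t,\vec\xi),\qquad F(t,\vec\xi)=\sum_n\frac{g_n(\vec\xi)\,t^{n-2\Delta}}{\Gamma(n+1-2\Delta)}.\tag{2.6}$$
The finitely many terms with $n<2\Delta-1$, whose integrals diverge, are to be removed from both sides. They are powers of $t$ and are regular at $t_c$.

In Sections 3 and 4 we rescale the coordinates so that $z_c=1$ and $t_c=2$. The original correlator is $z_c^{-2\Delta}$ times the rescaled one. The letters $c,C$ denote positive constants that may change from line to line.

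## 3 Continuation in time and the reflected wave

We first recall the WKB error bound. The function $\tilde\psi=P^{1/4}\psi$ obeys $\partial_\zeta^2\tilde\psi=(\Omega^2+U)\tilde\psi$, with $U=V/P-P^{-3/4}(P^{-1/4})''$. To an end point $z_1$ we attach the solution for which $\tilde\psi$ and $\partial_\zeta\tilde\psi$ agree with those of $e^{-\Omega\zeta}$ at $z_1$.

We call a path *rising* if ${\rm Re}\,\Omega\zeta$ increases along it. If a rising path leads from $z$ to $z_1$, iterating the Volterra equation gives [11]
$$\big|\tilde\psi\,e^{\Omega\zeta}-1\big|,\ \ \big|\Omega^{-1}\partial_\zeta\tilde\psi\,e^{\Omega\zeta}+1\big|\ \le\ \exp\Big(\frac1{|\Omega|}\int|U\,d\zeta|\Big)-1 .\tag{3.1}$$
At the boundary, $U-(\sigma^2-\frac14)/\zeta^2$ is bounded, and the same iteration applies with $\sqrt{2\Omega\zeta/\pi}\,K_\sigma(\Omega\zeta)$ in place of $e^{-\Omega\zeta}$. It gives
$$\mathcal A=\sqrt{\Omega/2\pi}\;\Gamma(\sigma)\,(\mathsf p/2)^{-\sigma}\,[1+O(1/\Omega)],\qquad \mathsf p=\Omega(1+\vec\xi^{\,2})^{1/2}.$$
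For two end points, the Wronskian is $W[\psi_1,\psi_2]=\psi_1\psi_2'-\psi_1'\psi_2=2\sigma(\mathcal A_1\mathcal B_2-\mathcal B_1\mathcal A_2)$. The responses therefore differ by
$$G_1-G_2=-\frac{\pi^{d/2+1}(\mathsf p/2)^{2\sigma}}{\Gamma(\Delta)\Gamma(\sigma+1)}\,\frac{W[\psi_1,\psi_2]}{\Omega}\,[1+O(1/\Omega)].\tag{3.2}$$
If rising paths lead from a point $z_*$ to both end points, and the exponent in (3.1) is bounded on them, then
$$|W[\psi_1,\psi_2]|\le C\,\big|\Omega\,e^{-2\Omega\zeta(z_*)}\big| .\tag{3.3}$$
In particular, the choice of end point does not affect the $g_n$.

Now take two paths from the boundary to end points $z_\pm$, on which $\pm\arg d\zeta$ stays in a compact subinterval of $(0,\pi/2)$. They are rising for $0\le\mp\arg\Omega\le\vartheta_1$, for some $\vartheta_1>\pi/2$. Let $G_\pm$ be the two responses. Let $L_\pm$ run from a large $\Omega_0>0$ along a circular arc to $\arg\Omega=\pm\vartheta_1$, and then radially to infinity. We claim that
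$$2\pi i\,F=\int_{L_+}\!G_-\,e^{\Omega t}\Omega^{d-1}d\Omega-\int_{L_-}\!G_+\,e^{\Omega t}\Omega^{d-1}d\Omega+\int_{\Omega_0}^\infty\!(G_+-G_-)\,e^{\Omega t}\Omega^{d-1}d\Omega .\tag{3.4}$$
The proof follows the Ramis–Sibuya argument for sectorial solutions [12], and has three steps.

1. For small $t>0$, the right side does not depend on the paths. Shortening or slightly moving a path changes $G_\pm$ by $O(e^{-c|\Omega|})$ throughout its sector, by (3.3). The integral of this change can be rotated to the real axis, where it cancels the change of the third term.

2. By Cauchy's theorem, the right side does not depend on $\Omega_0$. We choose $\Omega_0=1/t$. The third term is then $O(e^{-c/t})$. Hankel's formula for $1/\Gamma$ shows that the first two terms have $2\pi i$ times the series (2.6) as their asymptotic expansion.

3. We take short paths and rotate them gradually by $e^{i\varphi}$, while rotating the $\Omega$ contours by $e^{-i\varphi}$. By step 1, this continues the right side to $\arg t=\varphi$. A full turn multiplies $\mathcal B/\mathcal A$ by $e^{-4\pi i\sigma}=e^{-4\pi i\Delta}$. Hence $t^{2\Delta}$ times the right side is single-valued and bounded near $t=0$, so its asymptotic series converges to it.

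This proves (3.4). Its first two terms are holomorphic near the whole positive $t$ axis. A singularity there can come only from the exponentially small difference $G_+-G_-$, which is the reflected wave. Both solutions are fixed by the derivation, so no prescription is needed.

We can now dispose of all non-radial rays.

For large $|\vec\xi|$, we repeat the proof with $\mathsf p$ as the large parameter. Since $P/(1+\vec\xi^{\,2})=1+O(z^2)$ uniformly, the series for $F$ converges uniformly for $|t|<c|\vec\xi|$. Its terms with $n>2\Delta-1$ then have an integrable sum.

For a regular ray, we take straight paths in the $\zeta$ plane to $\zeta_\pm=1+2c\pm ic$ with $c$ small, and use (3.3) at $\zeta=1+c$. The third term of (3.4) then converges for ${\rm Re}\,t<2+2c$, locally uniformly in $\vec\xi$.

By (A2), the part of (2.6) outside any neighborhood $|y|<y_0$ of the origin is therefore holomorphic near $0<t\le2$.

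## 4 Derivation of $b_t$ and the amplitude

For $|y|<y_0$ we use straight paths from the boundary to
$$z_\pm=1+r_0e^{\pm i(\pi/2-\eta)} .$$
These points lie on either side of the singularity, slightly beyond it. We choose $\eta$, then $r_0$, and then $y_0$ and $1/\Omega_0$ small. On both paths $P$ is close to $1$, so (3.4) holds uniformly in $y$. It remains to find $W[\psi_+,\psi_-]$ at large real $\Omega$.

### 4.1 Local problem at the singularity

With $u=\Omega(1-z)$, the limiting form of (2.4) will be
$$\frac{d^2\Psi}{du^2}=\Big[1+\frac{\nu^2-\frac14}{u^2}+\sum_{j\in S}\lambda_ju^{\alpha_j-2}\Big]\Psi .\tag{4.1}$$
The non-constant terms are integrable at infinity. There are thus unique solutions $\Psi_\pm\simeq e^u$ as $u\to\infty$ in $|\arg u\mp\pi|<3\pi/2$, and they are entire in $\lambda$. We define
$$T(\lambda)=\frac{W[\Psi_-,\Psi_+]}{2i},\qquad \mathcal J=\int_{\mathbb R^{S}}T(Y^2)\prod_{j\in S}\frac{dY_j}{\sqrt\pi},\tag{4.2}$$
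where $Y^2$ stands for $\lambda_j=Y_j^2$. Bessel's equation gives $T(0)=2\cos\pi\nu$. The Stokes multiplier $T$ is a several-variable version of the reflection coefficients in [6, 9].

### 4.2 Phase and a bound on the reflected wave

Let $\delta$ be the smallest number $\ge1/\Omega$ for which all of
$$\hat\lambda_j=y_j^2\,\delta^{\alpha_j-2}\quad(j\in S),\qquad \hat g=\frac1\delta\Big(\sum_{\alpha_j>1}y_j^2+\log\frac1\delta\sum_{\alpha_j=1}y_j^2\Big)$$
are at most $1$. We set $1-z=\delta v$. As $\delta\to0$ at fixed $v\ne0$, we have $P=P_0+o(1)$ and $\zeta=1+\delta\,[H+o(1)]$, uniformly in $\hat\lambda$ and $\hat g$, where
$$P_0(v)=1+\sum_{j\in S}\hat\lambda_jv^{\alpha_j-2},\qquad H(v)=\frac{\hat g}2-v+\int_v^\infty\big(\sqrt{P_0}-1\big)dv' .\tag{4.3}$$
To see this, write $\zeta=z+\int_0^z(\sqrt P-1)dz$. For $j\in S$ the integral is dominated by $|1-z|\sim\delta$. For $j\notin S$ the term $\xi_j^2f_j$ is $o(1)$ along the whole path, and contributes $\frac12\xi_j^2\int f_j\,dz$ at leading order. By (2.3), these contributions add up to $\delta\hat g/2$. Note also that $|P-1|$ is small wherever $|v|$ is large.

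We now show that
$$|W[\psi_+,\psi_-]|\le C\,\Omega\,e^{-2\Omega-c\,\Omega\delta}.\tag{4.4}$$
On paths that stay a distance of order $\delta$ from $z=1$, with $P$ bounded away from zero, the exponent in (3.1) is $O(1/\Omega\delta)=O(1)$. So we only need suitable rising paths in (3.3). If $\delta=1/\Omega$, straight lines from a large fixed $v_*>0$ to $z_\pm$ suffice.

If $\delta>1/\Omega$, then $\max(\hat\lambda_j,\hat g)=1$, which defines a compact set of parameters. Consider the sector $|\arg v|\le\vartheta$, with $\vartheta$ slightly larger than $\pi/2$. Let $\alpha_{\min}$ and $\alpha_{\max}$ be the extreme values of $\alpha_j$ on $S$.

On the ray $\arg v=\theta\in[0,\vartheta]$, the argument of $P_0-1$ lies between $-(2-\alpha_{\min})\theta>-\pi$ and $-(2-\alpha_{\max})\theta$. Hence $P_0\neq0$. The argument of $\sqrt{P_0}-1=(P_0-1)/(1+\sqrt{P_0})$ lies between that of $P_0-1$ and half of it. Therefore
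$$-\frac\pi2<-(1-\alpha_{\min})\theta\le\arg\big[(\sqrt{P_0}-1)\,dv\big]\le\frac{\alpha_{\max}\theta}2<\frac\pi2 .$$
The case $\theta<0$ follows by conjugation. So the integral in (4.3) has positive real part, unless all $\hat\lambda_j$ vanish, in which case $\hat g=1$. By compactness, there is a $c_0>0$ with
$${\rm Re}\,H\ge2c_0(1+|v|)\qquad\text{on the boundary of the sector, including }v=0.\tag{4.5}$$

Choose $v_*>0$ with $H(v_*)=c_0$. Since $H'=-\sqrt{P_0}\ne0$, we can follow from $v_*$ the two curves
$$H=c_0+s\,e^{\pm i(\pi/2-\eta)},\qquad s\ge0 .$$
Since $|H|\le C(1+|v|)$, we have ${\rm Re}\,H\le c_0+C\eta(1+|v|)$ on them. For small $\eta$, (4.5) keeps them inside the sector and away from $v=0$.

At large $|v|$ we have $H\simeq-v$, so the curves point towards $z_\pm$, and we complete them by straight lines. The resulting paths are strictly rising, and remain so when $P_0$ is replaced by $P$. Since $\zeta(z_*)=1+\delta[c_0+o(1)]$, (3.3) gives (4.4).

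The same paths, applied directly to (4.1), give
$$|T(Y^2)|\le C\exp\Big(-c\max_j|Y_j|^{2/(2-\alpha_j)}\Big),$$
so $\mathcal J$ converges. Now change variables to $|Y_j|=\varrho_j^{\,1-\alpha_j/2}$. The potential terms become $(\varrho_j/u)^{2-\alpha_j}$, which depend uniformly continuously on $\alpha_j$ along these paths. The bound therefore persists for slightly complex $\alpha_j$ and $\nu$. It follows that $\mathcal J$ is real-analytic in these parameters.

### 4.3 Integral over momenta

We introduce scaled momenta by
$$y_j=Y_j\times\begin{cases}\Omega^{\alpha_j/2-1}&\alpha_j<1,\\ (\Omega\log\Omega)^{-1/2}&\alpha_j=1,\\ \Omega^{-1/2}&\alpha_j>1.\end{cases}$$
At fixed $Y$ and $\Omega\to\infty$, equation (2.4) tends to (4.1) with $\lambda_j=Y_j^2$, and $\Omega\delta\hat g\to\sum_{j\notin S}Y_j^2$.

On the rays from $z=1$ to $z_\pm$, the error in (3.1) is $O(1/|u|)$ at large $|u|$, uniformly in $\Omega$. By (4.3), the functions $\psi_\pm\exp(\Omega+\frac12\sum_{j\notin S}Y_j^2)$ are locally bounded in $u$. Each of their limits solves (4.1) and behaves as $e^u$ along $\arg u=\mp(\pi/2+\eta)$, so it equals $\Psi_\mp$. Using $\partial_z=-\Omega\,\partial_u$, we obtain
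$$\frac{e^{2\Omega}}{\Omega}W[\psi_+,\psi_-]\ \to\ -2i\,T(Y^2)\,e^{-\sum_{j\notin S}Y_j^2}.\tag{4.6}$$

This limit can be taken under the integral. By (4.4), the region $\delta>\Omega^{-1/2}$ is suppressed by $e^{-c\sqrt\Omega}$. In the remaining region, $\Omega\delta\ge|Y_j|^{2/(2-\alpha_j)}$ for $j\in S$ and $\Omega\delta\ge\frac12\sum_{j\notin S}Y_j^2$, so (4.4) supplies an integrable bound.

Formula (1.2) is equivalent to $\frac12\sum_j\min(\alpha_j,1)=d-1-b_t$. The measure is therefore
$$\Omega^{d-1}d^{d-1}\xi=\frac{\Omega^{d-1-b_t}}{(\log\Omega)^{n_1/2}}\,\frac{d^{d-1}Y}{\prod_j\sqrt{\kappa_j}} .$$
Combining this with (3.2) and (4.6) gives
$$\Omega^{d-1}\!\int_{|y|<y_0}\!\frac{d^{d-1}\xi}{(2\pi)^{d-1}}\frac{G_+-G_-}{2\pi i}=\frac{2^{1-2\Delta}\sqrt\pi}{\Gamma(\Delta)\Gamma(\sigma+1)}\,\frac{\mathcal J+o(1)}{\prod_j\sqrt{\kappa_j}}\,\frac{\Omega^{2\Delta-b_t-1}e^{-2\Omega}}{(\log\Omega)^{n_1/2}} .\tag{4.7}$$
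We insert (4.7) into (3.4) with $t=2-\varepsilon$. The integral converges for $\varepsilon>0$, so $G_{\rm ret}$ continues along the whole segment $0<t<2$. Since $2\Delta>d>b_t$, it is dominated by $\Omega\sim1/\varepsilon$ as $\varepsilon\to0$, and produces the factor $\Gamma(2\Delta-b_t)\,\varepsilon^{b_t-2\Delta}|\log\varepsilon|^{-n_1/2}$. Restoring $z_c$ gives (1.3).

## 5 Sign of the amplitude

The integrand of $\mathcal J$ oscillates, so its sign is not evident. We will rewrite $\mathcal J$ as a sum of two integrals whose integrands have definite signs. The Wronskian identities we use are the $TQ$ and fusion relations of the ODE/IM correspondence [13], here with several spectral parameters.

Throughout this section $j\in S$. We set $\epsilon_j=1-\alpha_j$ and $\epsilon=\max_j\epsilon_j$, and first assume
$$0<\nu\le\tfrac14,\qquad \epsilon<\tfrac12 .\tag{5.1}$$

### 5.1 Wronskian and energy identities

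With $u=e^x$ and $\Psi=\sqrt u\,\phi$, equation (4.1) becomes
$$\phi''=(\nu^2+\mathcal U)\phi,\qquad \mathcal U=e^{2x}+\sum_j\lambda_je^{\alpha_jx}.$$
Let $\phi(x;\lambda)\simeq\sqrt{\pi/2u}\,e^{-u}$ be the solution that decays as $x\to+\infty$. Since $\alpha_j>2\nu$, at the other end
$$\phi=Q\,e^{-\nu x}-\tilde Q\,e^{\nu x}+o(e^{\nu x}),\qquad x\to-\infty .$$
Integrating the derivative of $\bar\phi(\phi'+\nu\phi)$ gives the energy identity
$$2\nu\,\tilde Q\,\overline Q=\int_{-\infty}^\infty\Big(|\phi'+\nu\phi|^2+\mathcal U\,|\phi|^2\Big)dx .\tag{5.2}$$
Suppose that $1$ and all $\lambda_j$ lie in a fixed sector of opening less than $\pi$. Then $\tilde Q\overline Q$ is non-zero and lies in the same sector.

In this situation we also have size estimates. Define
$$R=2+\max_j|\lambda_j|^{1/(2-\alpha_j)},\qquad I(\lambda)=\int_0^\infty\Big[\Big(1+\sum_j\lambda_ju^{\alpha_j-2}\Big)^{1/2}-1\Big]du .$$
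The WKB bound holds on the real $x$ axis down to a point $x_0=O(\log R)$ where $|\mathcal U|$ is a large constant. It gives $|\phi(x_0)|\asymp e^{{\rm Re}\,I}$. Below $x_0$ the integral of $|\mathcal U|$ is bounded. Hence
$$|Q|\le R^Ce^{{\rm Re}\,I},\qquad Q\ge R^{-C}e^{I}\ \ \text{for }\lambda_j\ge0,\qquad |\tilde QQ|\ge e^{-CR}.\tag{5.3}$$
For the second bound we used that $e^{\nu x}(\nu\phi-\phi')$ decreases from its value $2\nu Q$ at $-\infty$. The third follows from the part $u\sim R$ of (5.2).

Next let $q_j=e^{i\pi\alpha_j}=-e^{-i\pi\epsilon_j}$. The functions $\phi_l(x)=\phi(x-i\pi l;\,q_j^{\,l}\lambda_j)$ all solve the same equation. We put $W_{l,m}=W[\phi_l,\phi_m]/i\pi$, and write $T_l,Q_l,\tilde Q_l$ for $T,Q,\tilde Q$ evaluated at $q_j^{\,l}\lambda_j$.

The behavior at large $u$ gives $W_{l,l+1}=1$ and $\Psi_\pm=\mp i\sqrt{2u/\pi}\,\phi_{\pm1}$. Thus $W_{l-1,l+1}=T_l$ and $\phi_{l-1}+\phi_{l+1}=T_l\phi_l$. It follows that
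$$e^{i\pi\nu}T_1Q_1=Q_0+e^{2\pi i\nu}Q_2,\qquad T_0=\frac1{T_1}+\frac1{T_{-1}}+\frac{W_{-2,2}}{T_1T_{-1}} .\tag{5.4}$$
Evaluating the Wronskians at $x\to-\infty$ instead gives
$$W_{l,m}=\frac{2\nu}{i\pi}\Big(\tilde Q_lQ_m\,e^{i\pi\nu(m-l)}-Q_l\tilde Q_m\,e^{-i\pi\nu(m-l)}\Big).\tag{5.5}$$

### 5.2 Rotation of the contour

We first show that $T$ has no zeros at $\lambda_j=-e^{i\theta\epsilon_j}Y_j^2$ for $|\theta|\le\pi$.

At these points the parameters of $\phi_{-1}$ have arguments in $[0,(\pi+\theta)\epsilon]$, and those of $\phi_1$ have arguments in $[-(\pi-\theta)\epsilon,0]$. By (5.2), the ratio of the two terms of $T=W_{-1,1}$ in (5.5) has its argument in $[4\pi\nu,\,4\pi\nu+2\pi\epsilon]\subset(0,2\pi)$. The two terms cannot cancel, and
$$|T|\ge c\,|\tilde Q_1Q_1\tilde Q_{-1}Q_{-1}|^{1/2}\ge e^{-CR}.\tag{5.6}$$
At $\theta=0$, $T$ is real and starts from $T(0)>0$. Hence $T(-Y^2)>0$.

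At $\theta=\mp\pi$, $T$ equals $T_{\pm1}(Y^2)$. Let $w=\sum_jY_j^2u^{\alpha_j-2}$, and let $w'$ be the same sum with phases $q_j$ or $q_j^2$ inserted. Then ${\rm Re}\sqrt{1+w'}\le\sqrt{1+w}$, with a gap of order one for $u\sim R$. By (5.3), $|Q_1|/Q_0$ and $|Q_2|/Q_0$ are $O(e^{-cR})$. The first relation in (5.4) and its conjugate now give
$$|1/T_{\pm1}(Y^2)|\le Ce^{-cR}.\tag{5.7}$$

Fix $Y\ne0$ and consider $h(s)=1/T(-e^{\epsilon_js}Y_j^2)$ in the strip $|{\rm Im}\,s|\le\pi$. Since $\epsilon_j/(2-\alpha_j)<\frac13$, (5.6) gives $|h|\le\exp(Ce^{|s|/3})$. This is below the Phragmén–Lindelöf threshold for a strip of width $2\pi$. By (5.7), $e^{ms}h$ is bounded on the edges for every $m>0$, and hence in the whole strip. We may therefore shift the contour:
$$\int_{\mathbb R}e^{\chi s}h(s\mp i\pi)\,ds=e^{\pm i\pi\chi}\int_{\mathbb R}e^{\chi s}h(s)\,ds .$$
The factor $e^{\chi s}$ is the Jacobian of the flow $Y_j\to e^{\epsilon_js/2}Y_j$. We integrate over the orbits of this flow and use the second relation in (5.4). The result is
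$$\mathcal J=\int_{\mathbb R^S}\left[\frac{2\cos\pi\chi}{T(-Y^2)}+\frac{W_{-2,2}(Y^2)}{|T_1(Y^2)|^2}\right]\prod_j\frac{dY_j}{\sqrt\pi}.\tag{5.8}$$

### 5.3 Positivity and the Kasner relations

The first term of (5.8) is non-negative for $\chi\le\frac12$ and vanishes at $\chi=\frac12$. For the second term, (5.5) gives
$$W_{-2,2}=\frac{4\nu}\pi\,{\rm Im}\Big(e^{4\pi i\nu}\,\tilde Q_{-2}\overline{Q_{-2}}\Big).$$
The parameters of $\phi_{-2}$ are $e^{2\pi i\epsilon_j}Y_j^2$. By (5.2), $\tilde Q_{-2}\overline{Q_{-2}}$ has its argument in $(0,2\pi\epsilon)$ for $Y\ne0$. Hence $W_{-2,2}>0$ if $4\nu+2\epsilon\le1$, and $W_{-2,2}<0$ if $\nu=\frac14$. This proves (1.4) for $\nu>0$.

We reach $\nu=0$ through parameters with small $\nu>0$ and slightly larger $\alpha_j$ that obey the first line of (1.4). Along the way, $\mathcal J$ exceeds the integral of the second term of (5.8) over a fixed small ball. That integrand is continuous, and equals $1$ at $Y=\nu=0$. Since $\mathcal J$ is continuous, its limit is strictly positive. This completes the proof of (1.4).

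For each $S$, the analytic function $\mathcal J$ is therefore not identically zero, even when restricted to $\nu=0$. Its zeros have measure zero among all Kasner exponents, and also among those with $p_t+\sum_jp_j=1$.

The threshold $\chi\le\frac12$ is exactly what Einstein's equations supply. For gravity coupled to scalars, the Kasner relations are
$$p_t+\sum_jp_j=1,\qquad p_t^2+\sum_jp_j^2\le1,\tag{5.9}$$
with sums over all spatial directions. The first gives $\nu=0$. Set $a_j=p_j/(1-p_t)$ and $\mu=(1+p_t)/(1-p_t)$. The second relation becomes $\sum_ja_j^2\le\mu$, while $1-\alpha_j=2a_j-\mu$. By the Cauchy–Schwarz inequality,
$$\chi=\sum_{j\in S}a_j-\frac{|S|\mu}2\le\sqrt{|S|\mu}-\frac{|S|\mu}2\le\frac12 .$$
So $\mathcal J>0$ whenever (5.9) holds and all $\alpha_j\ge\frac12$.

For an isotropic interior the last condition is automatic, because $(d-1)(1-\alpha)\le1$ and $d\ge3$. This proves the assumption $\mathcal J\ne0$ of [6] for all the Einstein–scalar and Einstein–Maxwell–dilaton exponents considered there.

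## 6 Examples and checks

We consider the black branes
$$ds^2=\frac1{w^2}\left[E^{2\delta_0}\Big(-(1-w^d)dt^2+\frac{dw^2}{1-w^d}\Big)+\sum_jE^{2\delta_j}dx_j^2\right],\tag{6.1}$$
with either $E=(1+w^{2d})^{1/2d}$ or $E=(1+w^2)^{1/2}$. They have a regular horizon at $w=1$, with $\beta=4\pi/d$. For $\delta_0<d/2$, the singularity at $w=\infty$ has
$$p_t=\frac{2-d-2\delta_0}{d-2\delta_0},\qquad p_j=\frac{2(1-\delta_j)}{d-2\delta_0},$$
so every choice of $p_t,p_j<1$ occurs.

Since $dz=dw/(1-w^d)$, the ray $\arg w=\pi/d$ maps to a straight segment in $z$. It ends at $z_c=\pi e^{i\pi/d}/(d\sin\frac\pi d)$, which gives the usual $t_c=\frac\beta2(\cot\frac\pi d+i)$. Thus (A1) holds.

### 6.1 Anisotropic black branes

For the first choice of $E$, all $f_j$ are positive on the segment, so $\kappa_j>0$. For real $\vec\xi\ne0$ we have $P>1$. Then $z(\zeta)$ moves along the segment and stops short of $z_c$ at $\zeta=z_c$. Hence (A2) holds with the real contour, and (1.3) applies for arbitrary Kasner exponents.

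Positivity of $f_j$ is not essential. In units $z_c=1$, let $F_j=f_j|\kappa_j|/\kappa_j$. Suppose that the metric is regular in a thin rhombus $|\arg z|,\,|\arg(1-z)|\le\gamma$, and that there
$${\rm Re}\,F_j>0,\qquad \pm\arg F_j>-\gamma\quad\text{for }\pm{\rm Im}\,z\ge0 .\tag{6.2}$$
On the plane $\xi_j=y_j/\sqrt{\kappa_j}$, the function $P-1$ obeys the same inequalities. The arguments of $P$ and of $1-P^{-1/2}=(P-1)/(P+\sqrt P)$ lie between $0$ and $\arg(P-1)$.

Now $z$ and $\zeta-z$ have the velocities $P^{-1/2}$ and $1-P^{-1/2}$. By (6.2), each velocity points inwards whenever its variable lies on an edge of the sector $|\arg|\le\gamma$. Also, ${\rm Re}(\zeta-z)$ increases. So $z$ stays in the rhombus and does not reach $1$ for $\zeta\le1$. This gives (A2), since the contour can be returned to the real plane at large $|\vec\xi|$, where all rays are regular.

For equal $\delta$'s, $\arg f_j$ is $O(\gamma)$ and has the sign of ${\rm Im}\,z$, so (6.2) holds with a margin. It therefore holds for the second choice of $E$ when the $|\delta_j-\delta_0|$ are small.

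### 6.2 Schwarzschild black brane

When all $\delta$'s vanish, $\alpha_j=\frac{d-2}{d-1}$, $\nu=0$ and $\chi=\frac12$. For every $d\ge3$, (1.3) and (1.4) give
$$G_{\rm ret}(t)\simeq\frac{2\sqrt\pi\,\Gamma(2\Delta-\frac d2)\,\mathcal J_d}{\Gamma(\Delta)\Gamma(\Delta+1-\frac d2)}\left[\frac{\pi(d-1)}{d\sin\frac\pi d}\right]^{d/2}\frac{\varepsilon^{\,d/2-2\Delta}}{t_c^{2\Delta}},\qquad \mathcal J_d>0,\tag{6.3}$$
where $\mathcal J_d$ does not depend on $\Delta$. The exponent agrees with [3, 4].

The stress-tensor sector has the same exponent. For even $d$ this follows from (2.5), since $\mathcal G$ is even. For odd $d$, $\mathcal G$ depends only on $t^d$, so the segment from $0$ to $-t_c$ is equivalent to a segment of the positive real axis. There $f_j>0$, and every ray with real $\vec\xi$, including $\vec\xi=0$, stays outside the horizon. By Section 3, $\mathcal G(-t)$ is regular at $t_c$. This proves the fourth assumption of [6] for this background.

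As a check of the normalization, we apply (3.2), (3.4) and (4.6) at $\vec\xi=0$, with the vacuum response rescaled to $-\Omega^{2\sigma}/(2\sin\pi\sigma)$. The zero-momentum correlator then has a singular term of modulus $\Gamma(2\sigma+1)/(\pi|t_c-t|^{2\sigma+1})$. This agrees with Eq. (22) of [7].

### 6.3 Black branes on which the formula fails

Take $d\ge4$, $E=(1+w^2)^{1/2}$ and $\delta_0=\delta_j=-2\nu$ with $0\le\nu\le\frac14$. The metric is conformal to the Schwarzschild one, so it has the same null rays and obeys (A2). It belongs to the class studied in [6], with $r=E^{-2\nu}/w$, and has
$$p_t=\frac{2-d+4\nu}{d+4\nu}<0,\qquad p_j=\frac{2+4\nu}{d+4\nu}.$$
The parameter $\nu$ is the one defined in Section 1. Along the whole family, $\alpha_j=\frac{d-2}{d-1}>\frac12$ and $\chi=\frac12$, and (1.2) gives $b_t=d/2$.

By (1.4), $\mathcal J$ is positive at $\nu=\frac{d-3}{4(d-1)}$ and negative at $\nu=\frac14$. It therefore vanishes at some $\nu_*$ between these values. For that black brane, (1.3) gives
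$$(t_c-t)^{2\Delta-d/2}\,G_{\rm ret}(t)\to0$$
for every allowed $\Delta$. Its singularity is strictly weaker than (1.2) predicts.

## 7 Conclusion and discussions

We have derived the leading bouncing singularity (1.3) for anisotropic Kasner interiors, including its amplitude and logarithms. The exact representation (3.4) replaces the Borel-sum proposal and the sector prescription used in [6]. Under (A1) and (A2), the conjectured exponent (1.2) is attained whenever $\mathcal J\ne0$. The identity (5.8) shows that this holds generically and for all isotropic solutions of (5.9), and that it fails in some cases.

Several questions remain open.

- We verified (A1) and (A2) only for the metrics of Section 6. Apart from the Schwarzschild black brane, these are prescribed backgrounds, as in [5], and not solutions of a specified matter theory. We did not verify the conditions for the $K\ne L$ metrics of [5] or for the matter solutions in [6], so the numerical discrepancies reported in [6] are not resolved. Without the contour in (A2), the nearly radial rays still contribute (1.3), but other complex geodesics may add to it.
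- The relations (5.9) allow at most one direction with $\alpha_j<\frac12$. In that case we have shown $\mathcal J\ne0$ only outside a set of measure zero.
- We have no closed form for $\mathcal J_d$, and we have not determined the exponent at $\nu=\nu_*$.
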